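# Invariant positive scalar curvature for proper actions: transverse Callias obstructions and a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Guo's vanishing theorem for equivariant Callias indices to operators transverse to the orbits of a normal subgroup. This gives obstructions for connected groups in cases where the known hypersurface obstructions vanish identically. We then prove converses. Every proper action of a Lie group with a non-aspherical orbit preserves a complete metric of uniformly positive scalar curvature. For almost connected groups with aspherical orbits, we give a necessary and sufficient condition on the orbit space. In particular, $G\times_KN$ has such a $G$-invariant metric if and only if $N$ has such a $K$-invariant metric.

## 1. Introduction

Throughout, a Lie group $G$ with identity component $G_0$ acts smoothly and properly on a connected $n$-manifold $M$ without boundary. A subset is *cocompact* if its image in $M/G$ is relatively compact. An orbit is *aspherical* if its components are.

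Call $M$ **$G$-positive** if it has a complete $G$-invariant metric with $\operatorname{scal}\ge1$. Guo, Hochs and Mathai ask when an equivariantly spin $M$ is $G$-positive [GHM2, Question 1.1].

If $G$ is almost connected, with maximal compact subgroup $K$, then $M=G\times_KN$ for a connected $K$-manifold $N$ [Ab].

### Previous results

**Obstructions.** Guo [G, Theorem 7.3] showed that invariant positive scalar curvature forces Callias indices in $K_0(C^*G)$ to vanish. Remark 3.1 explains which potentials may be used. Guo–Hochs–Mathai [GHM2, Theorem 2.1] proved that $\operatorname{ind}_G(D^H)=0$ for a cocompact separating hypersurface $H$, if a complete invariant metric has $\operatorname{scal}\ge0$, with strict inequality near $H$. For connected $G$, however, this index vanishes regardless of curvature unless all stabilisers on $H$ are maximal compact [HM]. In a different direction, for deck groups of closed spin manifolds, [MWXYZ] lifts index vanishing to equivariant $KO$-homology.

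**Existence.** Lawson and Yau [LY] treated effective actions of compact connected non-abelian groups on closed manifolds. This was extended to cocompact actions of almost connected groups in [GMW]. In the non-cocompact case, [GHM2, Theorem 2.9] assumes that $G$ is connected, that $N^K$ is compact, and that $N$ has bounded geometry and no shrinking orbits.

**Slices.** If $N$ is $K$-positive, then $G\times_KN$ is known to be $G$-positive when $N$ is compact [GMW], or when its metric also has bounded geometry [GHM1, Theorem 4.6]. I know of no general converse.

**Tori.** A closed free torus manifold has invariant positive scalar curvature if and only if its quotient has positive scalar curvature [BB2]. For other circle actions on closed manifolds, see [Ha, Wi].

### New results

Let a Lie group $\Gamma$ act properly and isometrically on a complete equivariantly spin manifold $Y$. Let $D$ be the spin Dirac operator with coefficients in a trivial bundle, graded as in [G, §6.1]. A *Higson potential* is a smooth, bounded, invariant, odd, self-adjoint endomorphism $\Phi$ such that:

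- $\{D,\Phi\}=D\Phi+\Phi D$ is an endomorphism tending to $0$ at infinity in $Y/\Gamma$;
- $\Phi^2$ is uniformly positive outside a cocompact set.

This includes all the potentials constructed in [G, §6.1].

**Theorem 1.** *Let $R\lhd G$ be a closed normal subgroup whose orbits are aspherical and all of one type. Put $Y=M/R$ and $\Gamma=G/R$, and suppose that $Y$ is $\Gamma$-equivariantly spin. Let $g$ be a complete invariant metric on $M$, and give $Y$ the quotient metric.*

*(a) If $\inf\operatorname{scal}_g>0$, then $\operatorname{ind}_\Gamma(D+\Phi)=0\in K_0(C^*\Gamma)$ for every Higson potential on $Y$.*

*(b) Let $H\subset Y$ be a closed invariant cocompact hypersurface separating $Y$ into two invariant open sets with common boundary $H$. If $\operatorname{scal}_g\ge0$, with strict inequality over $H$, then $\operatorname{ind}_\Gamma(D^H)=0\in K_*(C^*\Gamma)$.*

The theorems of Guo and, for Lie groups, of Guo–Hochs–Mathai are the case $R=\{e\}$. The manifold $M$ itself need not be spin.

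The main result replaces a necessary condition by a characterisation. Let $M^{\rm reg}$ be the union of the orbits of maximal dimension. An invariant metric $g$ makes $X=M^{\rm reg}/G$ a Riemannian orbifold, usually incomplete. Put
$$\lambda(g)=\inf\Big\{\int_X\big(4|d\varphi|^2+\operatorname{scal}_X\varphi^2\big):\ \varphi\in C_c^\infty(X),\ \int_X\varphi^2=1\Big\}.$$

**Theorem 2.**

1. *If some orbit is not aspherical, then $M$ is $G$-positive.*
2. *If all orbits are aspherical, then $\lambda(g)\ge\inf\operatorname{scal}_g$ for every invariant metric $g$.*
3. *If all orbits are aspherical and $G$ is almost connected, then $M$ is $G$-positive if and only if $\lambda(g)>0$ for some complete invariant metric $g$.*

**Corollary 3.** *Let $G$ be almost connected.*

*(a) $G\times_KN$ is $G$-positive if and only if $N$ is $K$-positive.*

*(b) If the orbits are aspherical and of one type, then $M$ is $G$-positive if and only if $M/G$ has a complete metric with $\operatorname{scal}\ge1$.*

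Theorem 2 and Corollary 3 assume nothing about spin structures, dimension, cocompactness or bounded geometry. Theorem 2(1) removes all the auxiliary hypotheses of [GHM2, Theorem 2.9] and holds for every Lie group. I do not prove Theorem 2(3) for groups with infinitely many components.

**Theorem 1 is strictly stronger than the case $R=\{e\}$.** Let $E$ be a circle bundle with primitive Euler class over a K3 surface. Take $G=GL_2^+(\mathbb R)$ and $M=(G\times_{SO(2)}E)\times\mathbb R$. The simply connected spin 5-manifold $E$ has positive scalar curvature [GL], so $M\cong E\times\mathbb R^4$ has a complete metric with $\operatorname{scal}\ge1$. All the hypersurface obstructions of [GHM2] vanish, by [HM]. But $\hat A(K3)=2$, so Theorem 1(b) with $R=G$ excludes complete invariant metrics with $\operatorname{scal}>0$.

**The new obstruction can be complete.** In Corollary 3(b), suppose $M/G=H\times\mathbb R$, where $H$ is closed, simply connected and spin, of dimension $4k\ge8$. By Theorem 1(b) and [St], $M$ has a complete invariant metric with $\operatorname{scal}>0$ if and only if $\hat A(H)=0$.

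### Method and credit

We use Perelman's weighted scalar curvature and weighted Lichnerowicz formula [Pe], and the weighted O'Neill formula (compare [Lo]). Cheeger deformations were used to prove the compact Lawson–Yau theorem in [CSS].

Stretching by graphs goes back to Schoen–Yau [SY] and was developed in [OA, MWXYZ, WZ]. Section 4 and the final conformal step of Section 5 are an equivariant variant of the construction of Wang–Zhu [WZ], proved here in full.

The additional observation is that *one graph serves simultaneously for all deformations of the metric along the orbits*. The deformation parameter can therefore grow arbitrarily fast at infinity (Theorem 5.1). The other additional ingredients are a Cheeger deformation for noncompact groups (Section 6) and a capacity argument at singular orbits (Section 7).

## 2. Preliminaries

An invariant metric is complete if every curve of finite length stays in a cocompact set. In particular, it is complete if some invariant function that is proper on $M/G$ has bounded gradient. Conversely, a complete invariant metric admits a smooth such function $\rho\ge0$, obtained by smoothing the distance to an orbit [G, §6.3].

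### Orbits

In an almost connected Lie group $G'$, every compact subgroup lies in a maximal one, and the maximal ones $K'$ are conjugate. The group $K'\cap G'_0$ is connected and maximal compact in $G'_0$. Moreover, $G'/K'$ is $K'$-diffeomorphic to a linear representation [Ab]. Hence every compact subgroup has a nonempty contractible fixed set in $G'/K'$.

**Lemma 2.1.** *Let $L\subset K\subset G_0$, with $L$ closed and $K$ maximal compact. Then $G_0/L$ is aspherical if and only if $[K,K]\subset L$. In that case every invariant metric on $G_0/L$ has $\operatorname{scal}\le0$.*

*Proof.* We have $G_0/L\cong\mathbb R^d\times K/L$. Put $S=[K,K]$. The manifold $K/L$ fibres over the torus $K/SL$. The fibre $S/(S\cap L)$ is a closed manifold with finite fundamental group, so it is aspherical only if it is a point. This proves the first assertion.

In the aspherical case the universal cover of $G_0/L$ is diffeomorphic to Euclidean space. By Bérard-Bergery [BB1], every invariant metric on such a homogeneous space is flat or has negative scalar curvature. ∎

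### Weighted scalar curvature

For a smooth positive measure $\mu=e^{-f}\mathrm{vol}_g$, put
$$P(g,\mu)=\operatorname{scal}_g+2\Delta f-|df|^2,\qquad \Delta_\mu=\operatorname{div}_\mu\nabla .$$
Direct computation and integration by parts give
$$P(g,e^{-\phi}\mu)=P(g,\mu)+2\Delta_\mu\phi-|d\phi|^2, \tag{1}$$
$$\int\big(4|d\varphi|^2+P(g,\mu)\varphi^2\big)\mu=\int\big(4|d\psi|^2+\operatorname{scal}_g\psi^2\big)\mathrm{vol}_g, \tag{2}$$
where $\varphi$ has compact support and $\psi=e^{-f/2}\varphi$. For $n\ge2$, the conformal change formula gives
$$\operatorname{scal}\big(e^{-2f/(n-1)}g\big)=e^{2f/(n-1)}\Big(P(g,\mu)+\frac{|df|^2}{n-1}\Big). \tag{3}$$

Now let $g$ and $\mu$ be invariant. On $M^{\rm reg}$ the orbits are locally the fibres of a Riemannian submersion. Let $A$ be its integrability tensor. Let $\mathrm{II}$, $\eta=\operatorname{tr}\mathrm{II}$ and $s^{\rm orb}$ be the second fundamental form, mean curvature vector and scalar curvature of the orbits. The field $Z=\eta+\nabla f$ is horizontal and invariant, so it descends to $X$.

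O'Neill's formula [Be, 9.37], together with $\Delta f=\operatorname{div}_X\nabla f-\langle\eta,\nabla f\rangle$, gives
$$P(g,\mu)=\big(\operatorname{scal}_X+2\operatorname{div}_XZ-|Z|^2\big)+s^{\rm orb}-|A|^2-|\mathrm{II}|^2. \tag{4}$$

For invariant horizontal fields $v$ we have $\operatorname{div}_\mu v=\operatorname{div}_Xv-\langle Z,v\rangle$. Thus $Z$ depends only on $\mu$, the horizontal distribution and the quotient metric. If the group is compact, this identity also shows that the bracket in (4) equals $P(g_X,\bar\mu)$, where $\bar\mu$ is the push-forward of $\mu$.

### Deformations along orbits

A smooth family $(g_t)_{t\ge0}$ of invariant metrics is **orbital** if the gradient of every invariant function is independent of $t$. Equivalently, on the principal set, the horizontal distribution and the quotient metric are independent of $t$.

**Lemma 2.2.** *Let $(g_t)$ be orbital, and let $\mu$ and the functions $u$ and $\tau>0$ be invariant. Put $g'=g_\tau+du^2$, where $(g_\tau)_x=(g_{\tau(x)})_x$. At a point where $\tau=t$,*
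$$P(g',\mu)=P(g_t+du^2,\mu)+(\operatorname{div}_{g_t}\dot g_t)(\nabla^{g'}\tau)-\tfrac14|\dot g_t|_{g_t}^2\,|d\tau|_{g'}^2. \tag{5}$$

*Proof.* By continuity we may work on the principal set. The metrics $g'$ and $g_t+du^2$ have the same horizontal distribution and quotient metric, and they agree along the orbit in question. So only the term $|\mathrm{II}|^2$ in (4) changes.

For an invariant horizontal field $v$, the form $\mathrm{II}_v=\langle\mathrm{II},v\rangle$ is the vertical part of $-\frac12$ times the Lie derivative of the metric along $v$. It is therefore the same for $g_t$ and $g_t+du^2$. For $g'$ it equals $\mathrm{II}_v-\frac12v(\tau)\dot g_t$.

Square this and sum over a $g'$-orthonormal horizontal frame. Since $\dot g_t(v,\cdot)=0$, we have $(\operatorname{div}\dot g_t)(v)=\langle\dot g_t,\mathrm{II}_v\rangle$, and (5) follows. ∎

### Graphs

Let $\Sigma\subset M\times\mathbb R$ be the graph of $u$, with metric $g+du^2$. Put
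$$\theta=(1+|du|^2)^{-1/2},\qquad F=\operatorname{div}_\mu(\theta\nabla u).$$
Let $\nu$ be the upward unit normal and $B=\nabla\nu$ the shape operator. Then $\operatorname{tr}B-\partial_\nu f=-F$. Write $\mathcal L=\Delta_\Sigma-\nabla^\Sigma f\cdot\nabla$ and $\mathrm{Ric}_f=\mathrm{Ric}+\operatorname{Hess}f$.

For any 1-form $\alpha$, we have $\langle\alpha,du\rangle_\Sigma=\theta^2\langle\alpha,du\rangle_g$. For a function $\chi$ on $M$,
$$\mathcal L\chi=\operatorname{tr}_\Sigma\operatorname{Hess}\chi-\langle df,d\chi\rangle_g+F\,\partial_\nu\chi. \tag{6}$$
The Gauss equation gives
$$P(g+du^2,e^{-f}\mathrm{vol}_\Sigma)=P(g,\mu)-2\mathrm{Ric}_f(\nu,\nu)-|B|^2+F^2. \tag{7}$$
Differentiating $\nabla^\Sigma\theta=B(\nabla^\Sigma u)$ and using the Codazzi equation gives the Jacobi identity
$$\mathcal L\theta=-\langle dF,du\rangle_\Sigma-\big(\mathrm{Ric}_f(\nu,\nu)+|B|^2\big)\theta. \tag{8}$$
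Since $\mu=\theta e^{-f}\mathrm{vol}_\Sigma$, we can combine (7) and (8) using (1) with $\phi=-\log\theta$. The result is
$$P(g+du^2,\mu)=P(g,\mu)+F^2+2\theta\langle dF,du\rangle_g+|B|^2+|d\log\theta|_\Sigma^2. \tag{9}$$

## 3. Proof of Theorem 1

Let $\sigma$ be the function on $Y$ induced by $\operatorname{scal}_g$. Let $Z$ be the projection of the mean curvature vector of the $R$-orbits. It is $\Gamma$-invariant because $R$ is normal. Formula (4) for the $R$-action and Lemma 2.1 give
$$\operatorname{scal}_Y+2\operatorname{div}Z-|Z|^2\ge\sigma .$$
Put $\widetilde\nabla=\nabla+\frac12Z^\flat$. The Lichnerowicz formula becomes
$$D^2=\widetilde\nabla^*\widetilde\nabla+\tfrac14\big(\operatorname{scal}_Y+2\operatorname{div}Z-|Z|^2\big).$$
The operator $\widetilde\nabla$ is invariant, and nonnegative invariant endomorphisms have invariant square roots. Hence $D^2\ge\sigma/4$ on compactly supported smooth sections, for the $C^*\Gamma$-valued inner product of [G, §3].

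**Claim.** *Suppose that $\sigma\ge0$, and that a Higson potential satisfies $\|\{D,\Phi\}\|\le C\sigma$ and $\sigma+\Phi^2\ge c>0$ pointwise. Then $\operatorname{ind}_\Gamma(D+\Phi)=0$.*

For each $s>0$, $D_s=D+s\Phi$ is a Callias-type operator. By [G, §5 and Theorem 4.19], it is essentially self-adjoint and regular. Its index is the class of $D_s(D_s^2+k)^{-1/2}$, where $k\ge0$ is any invariant cocompactly supported function making $D_s^2+k$ invertible.

Choose $s_0\in(0,1)$ with $\frac14-Cs_0\ge s_0^2$. Then
$$D_{s_0}^2\ge\sigma/4-Cs_0\sigma+s_0^2\Phi^2\ge s_0^2c.$$
So $D_{s_0}$ is invertible and has index zero.

Choose one $k$ such that $E_s=s\{D,\Phi\}+s^2\Phi^2+k$ is uniformly positive for all $s\in[s_0,1]$. The resolvents $J_s(r)=(D^2+E_s+r^2)^{-1}$ satisfy
$$\|J_s(r)\|\le C'(1+r)^{-2},\qquad \|DJ_s(r)\|\le C'(1+r)^{-1},\qquad J_s-J_{s'}=J_s(E_{s'}-E_s)J_{s'}.$$
Since $(D^2+E_s)^{-1/2}=\frac2\pi\int_0^\infty J_s(r)\,dr$, the operators $D_s(D_s^2+k)^{-1/2}$ are norm continuous in $s$. The index is therefore constant, which proves the claim.

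Part (a) follows at once.

For (b), first let $\dim Y$ be odd. Take an invariant cocompact tubular neighbourhood of $H$ on which $\sigma$ is uniformly positive. Choose a smooth invariant function $\chi$ equal to $+1$ and $-1$ on the two sides outside it. The claim applies to
$$\Phi=\begin{pmatrix}0&i\chi\\-i\chi&0\end{pmatrix}.$$
By [GHM2, Theorem 3.4], the Callias index is the index of the Dirac operator on the positive eigenbundle of $\chi$, over the boundary of a slightly larger neighbourhood. This is $\operatorname{ind}_\Gamma(D^H)$.

If $\dim Y$ is even, replace $(G,M)$ by $(G\times\mathbb Z,M\times\mathbb R)$. The index is replaced by its exterior product with a generator of $K_1(C^*\mathbb Z)$, and this operation is injective. ∎

**Remark 3.1.** Read literally, [G, Theorem 7.3] allows pointwise positive scalar curvature and arbitrary admissible potentials. That is too strong, even for trivial $G$.

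Let $\sigma_j$ be the Pauli matrices. On $\mathbb R^3$, the potential $(1+|x|^2)^{-1/2}\sum x_j\sigma_j$ has index $\pm1$, because its positive eigenbundle over a large sphere is the Hopf bundle. It is a Higson potential for the positively curved metric of the graph of $\sqrt{1+|x|^2}$. A large multiple of it is admissible for a metric with $\operatorname{scal}\ge1$ and a cylindrical end. So neither uniform positivity nor the decay of $\{D,\Phi\}$ can be dropped from (a).

## 4. An invariant graph

Fix a complete invariant metric $g$ and an invariant measure $\mu$. Fix a smooth invariant function $\rho\ge0$, proper on $M/G$, with $|d\rho|\le\delta:=1/(4n+4)$.

**Proposition 4.1.** *For every smooth $\varepsilon:\mathbb R\to(0,1]$ there are smooth invariant functions $u,w$ on $M$ with*
$$dw=\varepsilon(w)\,du,\qquad |w-\rho|<\pi/2,\qquad F=\operatorname{div}_\mu(\theta\nabla u)=\tan(w-\rho). \tag{10}$$
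*On each cocompact set there are constants $C,\kappa>0$, independent of $\varepsilon$, such that*
$$|F|\le C,\qquad \theta(x)\ge\kappa\inf\{\varepsilon(s):|s-w(x)|\le4\}. \tag{11}$$

*Proof.* Let $V$ be the inverse of the increasing diffeomorphism $s\mapsto\int_0^s\varepsilon^{-1}$ of $\mathbb R$. We put $w=V(u)$ and solve for $u$. Steps 1 and 2 are local estimates for any solution.

*Step 1: the bound on $F$.* Let $d$ be the distance from a point $x_0$. Choose $r\le1$, smaller than the injectivity radius, with $\Delta_\mu(d^2/2)\le n+1$ on the ball $\{d\le r\}$. This can be done uniformly for $x_0$ in a cocompact set.

Put $\psi=-\sqrt{r^2-d^2}$. Its slope is infinite at the boundary, so $u-\psi$ attains its maximum at an interior point $x_1$. There $\nabla u=\nabla\psi$ and $\operatorname{Hess}u\le\operatorname{Hess}\psi$. Hence
$$F(x_1)\le\operatorname{div}_\mu\frac{\nabla\psi}{\sqrt{1+|d\psi|^2}}=\frac{\Delta_\mu(d^2/2)}r\le\frac{n+1}r .$$
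Also $u(x_0)\le u(x_1)$, because $\psi$ is least at $x_0$. Therefore
$$(w-\rho)(x_0)\le\frac\pi2-\arctan\frac r{n+1}+\delta r\le\frac\pi2-\delta r .$$
The lower bound is symmetric. Thus $|F(x_0)|\le1/(\delta r)$.

*Step 2: the bound on $\theta$.* Let $\varepsilon_*$ be the infimum in (11) at $x_0$. On the ball above, $|w-w(x_0)|\le\pi+\delta<4$, so $\varepsilon(w)\ge\varepsilon_*$. We have
$$dF=(1+F^2)\big(\varepsilon(w)\,du-d\rho\big). \tag{12}$$
By Step 1, $\langle dF,du\rangle_\Sigma\ge\varepsilon_*(1-\theta^2)-C\theta$.

Fix a smooth $\chi$ supported in the open ball, with $0\le\chi\le1$ and $\chi(x_0)=1$. By (8) and (6), there is $C_1$, independent of $\varepsilon$, with
$$\mathcal L\theta\le C_1\theta-\varepsilon_*,\qquad |\mathcal L\chi|\le C_1 .$$
Put $\kappa=1/(3C_1)$. At a negative minimum of $\theta-\kappa\varepsilon_*\chi$ we would have $\theta<\kappa\varepsilon_*$, and so
$$0\le\mathcal L(\theta-\kappa\varepsilon_*\chi)\le(2C_1\kappa-1)\varepsilon_*<0 .$$
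This is impossible, so $\theta(x_0)\ge\kappa\varepsilon_*$.

*Step 3: existence when $M/G$ is compact.* Replace $\rho$ by $s\rho$ and use the continuity method in invariant Hölder spaces. For $s=0$, $u=0$ is a solution.

The linearisation is uniformly elliptic, with invariant coefficients and strictly negative zeroth-order coefficient $-(1+F^2)\varepsilon(w)$. It is injective on invariant functions by the maximum principle.

For surjectivity it suffices to treat a nonpositive invariant right-hand side. Solve the Dirichlet problems on an exhaustion of $M$ by compact domains. By the maximum principle the solutions are uniformly bounded and increase to the minimal nonnegative solution. That solution is invariant by minimality. This proves openness.

Steps 1 and 2 bound $u$ and $du$, and keep $w-s\rho$ away from $\pm\pi/2$. The interior gradient Hölder and Schauder estimates [GT, Chapters 13 and 6] give closedness.

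*Step 4: the general case.* For a large regular value $\ell$ of $\rho$, consider the cocompact proper $G$-manifold
$$M_\ell=\{(x,y)\in M\times\mathbb R:\rho(x)+y^2=\ell\}.$$
Give it the metric $g+\beta(\rho)\,dy^2$, where $\beta\ge0$ vanishes on $(-\infty,\ell-1]$ and $\beta(\ell)>0$. We still have $|d\rho|\le\delta$. Choose an invariant measure equal to $\mu$ where $\rho<\ell-1$.

Step 3, which did not use connectedness, gives a solution on $M_\ell$. Its restriction to the sheet $y>0$ is a solution on $\{\rho<\ell-1\}\subset M$. By the local estimates, a subsequence converges smoothly on compact sets as $\ell\to\infty$. The limit satisfies (10) and (11). ∎

## 5. From local to global positivity

**Theorem 5.1.** *Let $(g_t)$ be an orbital family with $g_0$ complete. Let $\mu$ be an invariant smooth positive measure, and let $c>0$. Suppose that on each cocompact set, $P(g_t,\mu)\ge c$ for all sufficiently large $t$. Then $M$ is $G$-positive.*

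*Proof.* Rescale so that $c=4$. Choose $\rho$ for $g_0$ as in Section 4, and put $M_s=\{\rho\le s+2\}$. Write $\mu=e^{-f_t}\mathrm{vol}_{g_t}$. Choose smooth functions $\tau>0$ and $\phi$ on $\mathbb R$ such that, for every $s$,
$$P(g_{\tau(s)},\mu)\ge4\quad\text{and}\quad f_{\tau(s)}+\phi(s)\ge0\qquad\text{on }M_s .$$
These choices are made *before* choosing $\varepsilon$.

Let $\varepsilon:\mathbb R\to(0,1]$ satisfy $|\varepsilon'|\le1$, and take $u,w$ from Proposition 4.1 for $g_0$. Every $x$ lies in $M_{w(x)}$. Because the family is orbital, $\nabla u$, $\theta$ and $F$ are the same for all $g_t$.

Use (9) and (12), together with $\theta|du|\le1$ and $2\delta\le1$. For every constant $t$ they give
$$P(g_t+du^2,\mu)\ge P(g_t,\mu)-1+z^2,\qquad z=|d\log\theta|_{g_t+du^2}. \tag{13}$$
The function $z$ does not depend on $t$.

Define
$$\tilde g=g_{\tau(w)}+du^2,\qquad \tilde\mu=e^{-\phi(w)}\mu=e^{-\tilde f}\mathrm{vol}_{\tilde g}.$$
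Then
$$\tilde f=f_{\tau(w)}+\phi(w)-\log\theta\ge0 .$$

We have $|dw|_{\tilde g}\le\varepsilon(w)$. Since $\nabla^{\tilde g}u=\theta^2\nabla u$,
$$\Delta^{\tilde g}_\mu u=\theta F+\langle d\log\theta,du\rangle_{\tilde g}.$$
It follows that $|\Delta_\mu^{\tilde g}w|\le\varepsilon(w)(|F|+z+1)$.

Now combine (1), (5), (13) and the bound on $F$ in (11). There is a positive nondecreasing function $a$ on $[-2,\infty)$, independent of $\varepsilon$, such that
$$P(\tilde g,\tilde\mu)\ge3+z^2-a(w)\,\varepsilon(w)\,(1+z).$$
If $a\varepsilon\le1$, then $P(\tilde g,\tilde\mu)\ge1$. For $n\ge2$, formula (3) then shows that
$$\hat g=e^{-2\tilde f/(n-1)}\tilde g$$
has $\operatorname{scal}\ge1$. It remains to arrange completeness.

*The case $n\ge3$.* Take $\varepsilon$ nonincreasing and equal to a constant $\varepsilon_j\le\frac12$ on $[10j-4,10j+5]$, for each $j\ge0$. This is compatible with $|\varepsilon'|\le1$. By (11), on the band $\{10j\le w\le10j+1\}$ we have
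$$e^{-\tilde f}\ge b_j\varepsilon_j,\qquad \tilde g\ge\varepsilon_j^{-2}dw^2,$$
where $b_j>0$ is independent of $\varepsilon$. A curve crossing this band therefore has $\hat g$-length at least
$$b_j^{1/(n-1)}\varepsilon_j^{-(n-2)/(n-1)}.$$
Choose the $\varepsilon_j$ successively so small that this is at least $1$ and $a(10j+6)\varepsilon_j\le1$. A curve of finite length then has bounded $w$, so it stays in a cocompact set. Hence $\hat g$ is complete.

*The case $n\le2$.* The metric $\tilde g$ is complete, since $|d\rho|_{\tilde g}\le\delta$. For $n\le1$, the inequality $P(\tilde g,\tilde\mu)\ge1$ contradicts (2), so the hypothesis cannot hold.

For $n=2$ we show that $M$ is compact, which makes $\hat g$ complete. Otherwise, minimise $\int e^{-\tilde f}ds$ from a point to the boundary of a $\tilde g$-ball of radius greater than $2\pi$. Let $P_\gamma$ be the weighted scalar curvature of the minimising curve $\gamma$. The second variation formula and the Gauss identity (7), which holds for any hypersurface, give
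$$\int_\gamma\big(2|d\varphi|^2+P_\gamma\varphi^2\big)e^{-\tilde f}\ge\int_\gamma\varphi^2e^{-\tilde f}$$
for $\varphi$ supported in the interior of $\gamma$. By (2), $4\int_\gamma|d\psi|^2\ge\int_\gamma\psi^2$ for all such $\psi$. So $\gamma$ has length at most $2\pi$, a contradiction. ∎

## 6. Non-aspherical orbits

### Cheeger deformation with a fixed measure

Let a compact connected group $S$, with bi-invariant metric $b$, act isometrically on a manifold $(N,g)$. Write $\xi^*$ for the Killing field of $\xi\in\mathfrak s$, and put $h_x(\xi,\zeta)=g_x(\xi^*,\zeta^*)$. The Cheeger deformation is defined by
$$g_t^{-1}=g^{-1}+t\sum_i\xi_i^*\otimes\xi_i^*,$$
where $(\xi_i)$ is $b$-orthonormal.

For $t>0$, it is the quotient of $(N\times S,\,g+t^{-1}b)$ by the diagonal action, via $(x,s)\mapsto s^{-1}x$. The product volume pushes forward to a multiple of $\mathrm{vol}_g$. The fibre through $(x,e)$ has the left-invariant metric $t^{-1}(b+th_x)$. Applying (4) to this submersion gives
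$$P(g_t,\mathrm{vol}_g)=\operatorname{scal}_g+t\big(\operatorname{scal}_b-\operatorname{scal}_{b+th_x}\big)+|A|^2+|\mathrm{II}|^2 . \tag{14}$$

**Lemma 6.1.** *Suppose that $S$ is semisimple, $b$ is minus the Killing form, and $S$ acts nontrivially on each component of $N$. Then $P(g_t,\mathrm{vol}_g)\to\infty$ uniformly on compact sets.*

*Proof.* Diagonalise $h_x$ in a $b$-orthonormal basis, with eigenvalues $e_i\ge0$, and put $a_i=1+te_i$. The structure constants $c_{ijk}$ are totally skew, and $\sum_{j,k}c_{ijk}^2=1$. By [Be, 7.39],
$$\operatorname{scal}_{b+th_x}=\frac12\sum_i\frac1{a_i}-\frac14\sum_{i,j,k}c_{ijk}^2\frac{a_k}{a_ia_j}\le\frac14\sum_i\frac1{a_i},$$
where we symmetrised in $j,k$. Since $\operatorname{scal}_b=\frac14\dim S$, formula (14) gives
$$P(g_t,\mathrm{vol}_g)\ge\operatorname{scal}_g+\frac t4\sum_i\frac{te_i}{1+te_i}+|A|^2. \tag{15}$$

Suppose the left side stays bounded above along sequences $x_m\to x$ and $t_m\to\infty$. Then $t_m\|h_{x_m}\|\to0$, so $S$ fixes $x$.

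Choose a unit $\xi$ whose Killing field is not identically zero on the component of $x$. Then $\nabla\xi^*(x)\ne0$. Choose local unit fields $v_1,v_2$ with $g(\nabla_{v_1}\xi^*,v_2)\neq0$ at $x$.

At $x_m$, define $\zeta_j\in\mathfrak s$ by $b(\zeta_j,\zeta)=g(v_j,\zeta^*)$ for all $\zeta$. The vectors $\tilde v_j=(v_j,-t_m\zeta_j)$ are horizontal at $(x_m,e)$. Their second components have squared length at most $t_m\|h_{x_m}\|$, which tends to $0$.

Let $\Xi$ be the vertical Killing field of $\xi$ on $N\times S$. At $(x_m,e)$ we have $|\Xi|^2=(1+o(1))/t_m$. The endomorphism $\nabla\Xi$ is block diagonal, and its operator norm is bounded independently of $m$. Hence
$$\langle A_{\tilde v_1}\tilde v_2,\Xi\rangle=-\langle\nabla_{\tilde v_1}\Xi,\tilde v_2\rangle\longrightarrow-g(\nabla_{v_1}\xi^*,v_2)(x)\neq0 .$$
Thus $|A|^2\to\infty$ along the sequence, contradicting (15). ∎

### Proof of Theorem 2(1)

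Let $K$ be maximal compact in $G_0$, and put $S=[K,K]$. In general $S$ is not normal, so deforming along $S$ destroys $G$-invariance. We instead construct a bundle over $M$ with an $S$-action that commutes with $G$.

*Step 1: an equivariant choice of maximal compact subgroups.* Let $\mathcal K=G/N_G(K)$ be the manifold of maximal compact subgroups of $G_0$. We claim that $\mathcal K^L$ is weakly contractible for every compact subgroup $L\subset G$.

The group $G'=LG_0$ is almost connected. Choose a maximal compact subgroup $K'\supset K$ in it. The equivariant bundle
$$G'/K'\to\mathcal K,\qquad \gamma K'\mapsto\gamma K\gamma^{-1},$$
has fibre $(G'/K')^{K_1}$ over $K_1$. Near an $L$-fixed point it is $L$-equivariantly trivial: use the exponential of an $\mathrm{Ad}(L)$-invariant complement of the isotropy algebra.

So $(G'/K')^L\to\mathcal K^L$ is a fibre bundle. Its total space and its fibres $(G'/K')^{LK_1}$ are fixed sets of compact groups, hence nonempty and contractible. This proves the claim.

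Now $M$ is a $G$-CW complex with compact stabilisers [Il]. An equivariant map $M\to\mathcal K$ can therefore be built cell by cell. We make it smooth by applying relative equivariant approximation for compact groups [Br, VI.4] on the slices of a locally finite cover by tubes. Denote the map by $x\mapsto K(x)$, and put $S(x)=[K(x),K(x)]$.

*Step 2: the bundle.* Let
$$E=\{(x,\alpha):\ \alpha:S\to S(x)\text{ is an isomorphism of Lie groups}\}.$$
The projection $\pi:E\to M$ is a principal bundle for the compact group $\operatorname{Aut}(S)$. For $\gamma\in G$, $s\in S$ and $\beta\in\operatorname{Aut}(S)$, put
$$\gamma(x,\alpha)=(\gamma x,\gamma\alpha(\cdot)\gamma^{-1}),\qquad s(x,\alpha)=(\alpha(s)x,\alpha),\qquad \beta(x,\alpha)=(x,\alpha\beta^{-1}).$$
The middle formula makes sense because $K(\alpha(s)x)=K(x)$. These formulas define a proper action of $G\times(S\rtimes\operatorname{Aut}(S))$ on $E$.

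Let $x$ lie on a non-aspherical orbit. Then $S(x)$ does not fix $x$. Otherwise, take a maximal compact subgroup $K_1\subset G_0$ containing $G_x\cap G_0$. Since $S(x)$ is perfect, it lies in $[K_1,K_1]$. The two groups are then equal by dimension, contradicting Lemma 2.1. Every component of $E$ meets $\pi^{-1}(x)$, so $S$ acts nontrivially on every component.

*Step 3: the deformation.* Choose a metric $\bar g$ on $E$ invariant under the whole group. By adding $d\rho_0^2$, with $\rho_0$ invariant and proper on $M/G$, we make the quotient metric on $M$ complete.

Let $\bar g_t$ be the Cheeger deformation along $S$. It is invariant under the whole group, because automorphisms preserve the Killing form. Let $g_t$ be its quotient on $M$. The vectors $\pi_*\xi^*$ are tangent to $G$-orbits, so $(g_t)$ is orbital.

Put $\mu=\pi_*\mathrm{vol}_{\bar g}$. Formula (4) for $\pi$ gives
$$P(g_t,\mu)\ge P(\bar g_t,\mathrm{vol}_{\bar g})-s_t,$$
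where $s_t$ is the scalar curvature of the fibres of $\pi$.

We claim that $s_t$ is bounded on compact sets, uniformly in $t$. The map
$$j:E\to\operatorname{Hom}(\mathfrak s,\mathfrak g),\qquad j(x,\alpha)=d\alpha,$$
is $S$-invariant, so $|dj|_{\bar g_t}$ is independent of $t$. It also immerses each fibre of $\pi$. Thus, for vectors $v$ tangent to the fibres over a compact set,
$$|v|_{\bar g}\le C|dj(v)|\le C'|v|_{\bar g_t}\le C'|v|_{\bar g}.$$
The fibre metrics therefore stay in a compact set of invariant metrics on $\operatorname{Aut}(S)$, which proves the claim.

By Lemma 6.1 and invariance, $P(g_t,\mu)\to\infty$ uniformly on cocompact sets. Theorem 5.1 finishes the proof. ∎

## 7. Aspherical orbits

### Proof of Theorem 2(2)

By (4) with $f=0$ and Lemma 2.1,
$$\operatorname{scal}_X+2\operatorname{div}_X\eta-|\eta|^2\ge\operatorname{scal}_g .$$
For $\varphi\in C_c^\infty(X)$, the divergence theorem on the orbifold $X$ gives
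$$\int_X\big(4|d\varphi|^2+\operatorname{scal}_X\varphi^2\big)=\int_X\Big(|2\nabla\varphi+\varphi\eta|^2+\big(\operatorname{scal}_X+2\operatorname{div}_X\eta-|\eta|^2\big)\varphi^2\Big).$$
The assertion follows. ∎

### The converse for compact groups

**Proposition 7.1.** *Let a compact Lie group $K$ act with aspherical orbits on a connected manifold $N$. If $\lambda:=\lambda(g)>0$ for a complete invariant metric $g$, then $N$ is $K$-positive.*

*Proof.* We may assume that the action is effective. By Lemma 2.1, $T=K_0$ is then a torus. It acts locally freely on $N^{\rm reg}$. The complement of $N^{\rm reg}$ is a locally finite union of components of fixed sets of subtori, each of codimension at least two.

*Step 1: collapsing the orbits.* Let $g_t$ be the Cheeger deformation along $T$, for an $\mathrm{Ad}(K)$-invariant $b$. This is an orbital family. Invariant metrics on $T$ are flat, so (14) gives
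$$P(g_t,\mathrm{vol}_g)\ge\operatorname{scal}_g\quad\text{on }N. \tag{16}$$

On $N^{\rm reg}$, let $Q_t=|A|^2+|\mathrm{II}|^2$, computed for the orbits of $(N,g_t)$. Put $Q=Q_0$, and let $\bar\mu$ be the push-forward of $\mathrm{vol}_g$ to $X$. By (4),
$$P(g_t,\mathrm{vol}_g)+Q_t=P(g_X,\bar\mu)=\operatorname{scal}_g+Q. \tag{17}$$

In a $b$-orthonormal basis the orbit metric is $h_t=(h^{-1}+t)^{-1}$. The horizontal distribution is fixed, so $|A|^2=O(t^{-1})$. Also
$$|\mathrm{II}|^2=\tfrac14\big|h_t^{1/2}\,d(h^{-1})\,h_t^{1/2}\big|^2=O(t^{-2}).$$
Thus $Q_t\to0$ locally uniformly on $N^{\rm reg}$.

*Step 2: crossing the singular set.* Put
$$q(\varphi)=\int_N\big(4|d\varphi|^2+\operatorname{scal}_g\varphi^2\big).$$
By (17) and (2),
$$q(\varphi)+\int Q\varphi^2\ge\lambda\int\varphi^2 \tag{18}$$
for invariant $H^1$ functions with compact support in $N^{\rm reg}$.

The singular set has codimension at least two. Logarithmic cut-offs of the distance to it therefore give invariant Lipschitz functions $0\le\chi_m\le1$ that vanish near it, with $\chi_m\to1$ almost everywhere and $d\chi_m\to0$ in $L^2_{\rm loc}$.

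For bounded invariant $\varphi\in H^1(N)$ of compact support, apply (18) to $\chi_m\varphi$ and use $Q\chi_m^2\le Q$. In the limit we obtain (18) for $\varphi$. By truncation, (18) holds for all invariant compactly supported $H^1$ functions. Its left side may be infinite.

*Step 3: replacing $Q$ by a smooth function.* Choose smooth invariant functions $Q^{(m)}\ge0$, compactly supported in $N^{\rm reg}$ and increasing to $Q$. For each relatively compact invariant open set $\Omega$ there is an $m$ such that
$$q(\varphi)+\int Q^{(m)}\varphi^2\ge\tfrac34\lambda\int\varphi^2\quad\text{for all invariant }\varphi\in H^1_0(\Omega). \tag{19}$$

Otherwise, take counterexamples $\varphi_m$ of $L^2$-norm one. They are bounded in $H_0^1(\Omega)$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to an invariant $\varphi$ of norm one. Then $q(\varphi)+\int Q^{(k)}\varphi^2\le\frac34\lambda$ for every $k$. Letting $k\to\infty$ contradicts (18).

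By completeness there is a locally finite family of smooth invariant compactly supported functions $\zeta_j$ with
$$\sum\zeta_j^2=1,\qquad 4\sum|d\zeta_j|^2\le\lambda/4.$$
One may take slowly varying functions of $\rho$. Choose $m_j$ so that (19) holds on a neighbourhood of $\operatorname{supp}\zeta_j$, and put
$$W=\sum_j\zeta_j^2Q^{(m_j)}.$$
Then $W$ is smooth, $\operatorname{supp}W\subset N^{\rm reg}$, and $0\le W\le Q$. Since
$$q(\varphi)=\sum_jq(\zeta_j\varphi)-4\int\sum_j|d\zeta_j|^2\varphi^2,$$
we obtain $q(\varphi)+\int W\varphi^2\ge\frac12\lambda\int\varphi^2$ for invariant $\varphi\in C_c^\infty(N)$.

*Step 4: the weight.* On an invariant compact domain, a nonnegative first Dirichlet eigenfunction can be averaged over $K$. So the last inequality holds for all $\varphi\in C_c^\infty(N)$. Consequently there is a smooth $\psi>0$ with
$$(-4\Delta+\operatorname{scal}_g+W)\psi\ge\tfrac12\lambda\psi .$$
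For compact $N$ take the first eigenfunction; for noncompact $N$ use [FS, Theorem 1]. Averaging makes $\psi$ invariant.

Put $\mu=\psi^2\mathrm{vol}_g$. Since the family is orbital, (1) gives
$$P(g_t,\mu)=P(g_t,\mathrm{vol}_g)-\frac{4\Delta_g\psi}\psi\ge\frac\lambda2+\big(P(g_t,\mathrm{vol}_g)-\operatorname{scal}_g-W\big).$$
Off $\operatorname{supp}W$, the last bracket is nonnegative by (16). On $\operatorname{supp}W$, it is at least $-Q_t$ by (17). Hence on each compact set $P(g_t,\mu)\ge\lambda/4$ for large $t$. Apply Theorem 5.1. ∎

### Proof of Theorem 2(3) and Corollary 3

Let $G$ be almost connected, and write $M=G\times_KN$. Choose an $\mathrm{Ad}(K)$-invariant complement $\mathfrak p$ of $\mathfrak k$, with an invariant inner product. For $x\in N$,
$$T_xM=T_xN\oplus\mathfrak p\cdot x .$$
The orbit $Gx$ is homotopy equivalent to $Kx$.

**If $N$ is $K$-positive, then $M$ is $G$-positive.** Let $g_N$ be complete and $K$-invariant, with $\operatorname{scal}\ge1$. Along $N$, let $g_t$ be the orthogonal sum of $g_N$ and $e^{2t}$ times the inner product on $\mathfrak p$. Extend it $G$-invariantly.

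The gradient of an invariant function along $N$ is its $g_N$-gradient. So the family is orbital and $g_0$ is complete. The map $M\to G/K$ is a Riemannian submersion with totally geodesic fibres [Be, 9.59], and $\mathrm{vol}_{g_t}$ is a constant multiple of $\mathrm{vol}_{g_0}$. Hence
$$P(g_t,\mathrm{vol}_{g_0})=\operatorname{scal}_{g_t}=\operatorname{scal}_{g_N}+e^{-2t}\operatorname{scal}_{G/K}-e^{-4t}|A|_{g_0}^2 .$$
On each cocompact set this is at least $\frac12$ for large $t$. Theorem 5.1 applies.

**If the orbits are aspherical and $\lambda(g)>0$ for a complete invariant $g$, then $N$ is $K$-positive.** Give $T_xN\cong T_xM/(\mathfrak p\cdot x)$ the quotient inner product. This defines a $K$-invariant metric $g_N$. The natural map
$$T_xN/(\mathfrak k\cdot x)\to T_xM/(\mathfrak g\cdot x)$$
is an isometry. Thus $N^{\rm reg}/K=M^{\rm reg}/G$ as Riemannian orbifolds, and $\lambda(g_N)=\lambda(g)$. Also $|d(\rho|_N)|_{g_N}=|d\rho|_g$, so $g_N$ is complete. Proposition 7.1 applies.

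Together with Theorem 2(2), these two implications prove Theorem 2(3). They also prove Corollary 3(a) when the orbits are aspherical. If some orbit is not aspherical, both sides of Corollary 3(a) hold by Theorem 2(1).

Finally, suppose there is one orbit type. Every complete metric on $M/G$ is then the quotient of a complete invariant metric: redefine any invariant metric on its horizontal spaces. So Theorem 2(3) gives the same criterion for $G$ acting on $M$ as for the trivial group acting on $M/G$. This proves Corollary 3(b). ∎
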